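\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sign}{Sign}

\begin{document}

\title{On the existence of global weak solutions\\
to a system of Houska type modeling\\
thixotropic yield-stress fluids}
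\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional flow of an incompressible thixotropic fluid.
The stress obeys a Herschel--Bulkley law of growth $p-1$, whose consistency and
yield stress depend on a structure parameter. This parameter is carried by the
flow without diffusion, and is broken down at a rate proportional to the $m$-th
power of the shear rate. We prove that global weak solutions exist for all data
of finite energy, and that they are stable under perturbation of the data, if
$6/5<p\le2$ and $p/2\le m<p$. This includes Moore's model and, for flow indices
in $(1/5,1]$, Houska's model with the customary exponent $m=1$. If the yield
stress is constant, all $p>6/5$ and $0<m<p$ are admitted. We also show that
stability fails in Houska's model if $m<p-1$, because arbitrarily thin shear
bands can form from a uniform state. For Bingham fluids the threshold $m=1$ is
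therefore sharp. The existence proof combines Tikhonov's fixed point theorem
with a pointwise bound for the oscillations of the strain rate in terms of the
variance of the structure parameter.

\medskip\noindent
{\bf Key words:} thixotropy, yield stress, weak solutions, Young measures,
shear banding.
\end{abstract}

\section{Introduction}

Drilling muds, waxy crude oils and fresh cement have a microstructure that is
destroyed by shear and recovers at rest. The usual description of this behavior,
called thixotropy, goes back to Moore \cite{Moore}; see \cite{MW,LW} for surveys.
Its unknowns are the velocity $v$, the pressure $\pi$, the deviatoric stress $S$
and a structure parameter $\lambda$, which equals $1$ in the intact material and
$0$ in the fully broken one. With $Dv$ the symmetric part of $\nabla v$, the
equations are
\begin{align}
 &\dt v+\Div(v\otimes v)-\Div S+\nabla\pi=f,\qquad \Div v=0,\label{Imom}\\
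 &S\in K(\lambda)|Dv|^{p-2}Dv+\tau(\lambda)\Sign(Dv),\label{Istress}\\
 &\dt\lambda+v\cdot\nabla\lambda=R(\lambda,|Dv|).\label{Ikin}
\end{align}
They are posed in $Q:=\Omega\times(0,T)$, where $\Omega\subset\R^3$, with the
no-slip condition on $\partial\Omega$. Here $K$ is the consistency, $\tau$ is the
yield stress and $p-1$ is the flow index. The set $\Sign(A)$ consists of $A/|A|$
if $A\ne0$, and is the closed unit ball if $A=0$. The standard example is
\emph{Houska's model} \cite{Houska},
\begin{equation}\label{houska}
 K(\lambda)=K_0+K_1\lambda,\qquad \tau(\lambda)=\tau_0+\tau_1\lambda,\qquad
 R(\lambda,s)=a(1-\lambda)-b\lambda s^m,
\end{equation}
with $K_0,m>0$ and $K_1,\tau_0,\tau_1,a,b\ge0$. \emph{Moore's model} is the case
$p=2$, $m=1$, $\tau=0$. The exponent $m=1$ is also the customary choice in the
presence of a yield stress (see, e.g., \cite{SGA}).

If $K$ and $\tau$ are constant, \eqref{Imom}--\eqref{Istress} describe a Bingham
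or Herschel--Bulkley fluid. The theory of these fluids starts with \cite{DuL}.
The Lipschitz truncation method gives global weak solutions for $p>6/5$; see
\cite{DRW,BDS} for power-law fluids and \cite{BGMS,ER} for a yield stress.
Coefficients that depend on a further unknown have been treated in two situations.
In the first, that unknown diffuses. This is the case for the pore pressure in
\cite{CM,ALMS}, and for the distribution of polymer lengths in \cite{BGSS}, where
the fragmentation rate depends on $Dv$. In the second, the unknown is transported
without a source, like the density in \cite{FR,CL}. In both situations its
compactness is available before anything is known about the compactness of $Dv$.

Neither argument applies to \eqref{Imom}--\eqref{Ikin}. To pass to the limit in
\eqref{Ikin} one needs the strong convergence of $Dv$, and to obtain this from the
monotonicity of \eqref{Istress} one needs the strong convergence of $\lambda$.
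Regularized thixo-viscoplastic problems have been analyzed in a finite element
setting in \cite{BOT}. For the system itself we know of no global existence
result with large data, even for Moore's model.

We prove such a result by estimating the two possible failures of compactness
together. Along a sequence of approximate solutions, let $\sigma(x,t)$ be the
variance of the Young measure generated by the structure parameters. We show that
the oscillations of the strain rate are controlled by $\sigma$ at almost every
point, and deduce that
\begin{equation}\label{Ivar}
 \dt\sigma+v\cdot\nabla\sigma\le g\,\sigma\quad\text{with }g\in L^1(Q),
 \qquad\sigma(0)=0.
\end{equation}
This forces $\sigma=0$. The delicate points are those where the fluid is about to
yield. There the strain rate is not a Lipschitz function of $\lambda$ at fixed
stress, and a condition on $m$ is needed. We show by an example that some such
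condition is necessary for compactness. The mechanism of the example is the shear
localization known from experiments on thixotropic materials \cite{MMB}.

The propagation of a compactness defect by a transport equation is due, for
viscoelastic fluids, to Lions and Masmoudi \cite{LM} and Masmoudi
\cite{Mas1,Mas2}. In those works the viscous stress is Newtonian with a constant
coefficient, and the transported equation is linear in $\nabla v$. Here the
transported unknown enters the coefficients of a nonlinear multivalued stress, and
its source is nonlinear in $Dv$. Localized div-curl inequalities for Young
measures come from \cite{DHM}, and we derive ours from the truncation theorem of
\cite{BDS}. Logarithmic renormalization in the presence of a merely integrable
coefficient is used, e.g., in \cite{CCS}. We solve the approximating problems with
the scheme applied in \cite[Sect.~3]{CGS} to a phase separation system: two
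solution maps are composed, a bound independent of the frozen variables provides
an invariant set, and Tikhonov's theorem is used in the weak topology.

Section~\ref{STAT} contains the assumptions and the three theorems. Existence and
stability are proved in Section~\ref{EXI}, and the example is constructed in
Section~\ref{BAND}.

We close with some notation and standard tools. We write $Q_t:=\Omega\times(0,t)$
and $p':=p/(p-1)$. The space of symmetric traceless $3\times3$ matrices, with the
Frobenius norm, is denoted by $\Sym$. For $A\in\Sym$ we have
\[
 \Sign(A)=\{B\in\Sym:\ |B|\le1,\ B:A=|A|\},
\]
and this graph is monotone. For $p>1$ and $r>0$ there are positive constants
$C_p$ and $C_r$ such that
\begin{align}
 \bigl(|A|^{p-2}A-|A'|^{p-2}A'\bigr):(A-A')&\ge C_p\,(|A|+|A'|)^{p-2}|A-A'|^2,
 \label{mono}\\
 \bigl||A|^r-|A'|^r\bigr|&\le C_r\,(|A|+|A'|)^{r-1}|A-A'|\label{power}
\end{align}
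for all $A,A'\in\Sym$, the right-hand sides being $0$ if $A=A'=0$. We use Korn's
inequality in $W^{1,p}_0(\Omega)^3$, the Aubin--Lions lemma \cite{Simon}, and the
continuous embedding
\begin{equation}\label{emb}
 L^\infty(0,T;L^2(\Omega))\cap L^p(0,T;W^{1,p}_0(\Omega))\subset L^{5p/3}(Q).
\end{equation}

A bounded sequence $\{U_n\}$ in $L^p(Q)^k$ has a subsequence that generates a
Young measure, that is, a family $\nu_{x,t}$ of probability measures on $\R^k$
with the following properties (see \cite[Sect.~3]{Mul}). For a Carath\'eodory
function $\Psi$, put $\av\Psi(x,t):=\int\Psi(x,t,\xi)\,d\nu_{x,t}(\xi)$. If the
functions $\Psi(\cdot,U_n)$ are equi-integrable, they converge to $\av\Psi$
weakly in $L^1(Q)$. If $\Psi\ge0$, then
$\int_Q\av\Psi\le\liminf\int_Q\Psi(\cdot,U_n)$. A component of $U_n$ converges in
measure if the corresponding marginal of $\nu_{x,t}$ is almost everywhere a Dirac
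mass.

Finally, $c$ is a positive constant that can change at each occurrence. It never
depends on the index of a sequence, nor on the point $(x,t)$.

\section{Statement of the problem and results}\label{STAT}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and let $T>0$ be arbitrary.
We allow for $N\ge1$ structure parameters and put $\Lambda:=[0,1]^N$. On the
structure of the system we assume that
\begin{align}
 &p>6/5\quad\text{and}\quad 0<m\le M<p,\label{hpp}\\
 &K,\tau:\Lambda\to\R\ \text{ are Lipschitz continuous},\quad K\ge K_0>0,\quad
 \tau\ge0,\label{hpK}
\end{align}
and that $R:\Lambda\times[0,\infty)\to\R^N$ satisfies, for some $L>0$ and all
values of the arguments,
\begin{align}
 &|R(y,s)-R(y',s)|\le L(1+s^M)|y-y'|,\label{hpR1}\\
 &|R(y,s_1)-R(y,s_2)|\le L\bigl(|s_1^m-s_2^m|+|s_1^M-s_2^M|\bigr),\label{hpR2}\\
 &R_i(y,s)\ge0\ \text{ if }y_i=0,\qquad R_i(y,s)\le0\ \text{ if }y_i=1
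 \qquad(i=1,\dots,N).\label{hpR3}
\end{align}
In particular, $R$ is continuous and $|R(y,s)|\le c(1+s^M)$. Our last assumption
concerns the yield stress:
\begin{equation}\label{hpmain}
 \text{either $p\le2$ and $m\ge p/2$,\qquad or $\tau$ is constant.}
\end{equation}

\medskip\noindent{\bf Examples.}
Houska's model \eqref{houska} satisfies \eqref{hpK}--\eqref{hpR3} with $N=1$ and
$M=m$. For $m=1$, conditions \eqref{hpp} and \eqref{hpmain} hold whenever
$6/5<p\le2$. This covers Moore's model, thixotropic Bingham fluids, and
shear-thinning fluids with flow index above $1/5$, with no restriction on the size
of the coefficients. More generally, \eqref{hpR1}--\eqref{hpR2} hold for finite
sums $R_0(y)+\sum_jR_j(y)s^{m_j}$ with Lipschitz functions $R_j$ and exponents
$m_j\in[m,M]$. Thus shear-induced aggregation terms such as $(1-\lambda)s^{m_j}$
are admitted.

\medskip
Let $H$ and $V$ be the closures of the solenoidal fields of $C_c^\infty(\Omega)^3$
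in $L^2(\Omega)^3$ and in $W^{1,p}(\Omega)^3$, respectively. Since $p>6/5$, the
embedding $V\subset H$ is compact. Every force in
$L^{p'}(0,T;W^{-1,p'}(\Omega)^3)$ can be written as $f=-\Div F$ with $F$ as below,
and we take as data
\begin{equation}\label{hpdata}
 v_0\in H,\qquad \lambda_0:\Omega\to\Lambda\ \text{ measurable},\qquad
 F\in L^{p'}(Q)^{3\times3}.
\end{equation}
A \emph{weak solution} is a triplet $(v,\lambda,S)$ with
\begin{equation}\label{reg}
 v\in L^\infty(0,T;H)\cap L^p(0,T;V),\qquad
 \lambda:Q\to\Lambda\ \text{ measurable},\qquad S\in L^{p'}(Q;\Sym),
\end{equation}
such that
\begin{align}
 &\int_Q\bigl(-v\cdot\dt\varphi+(S-v\otimes v-F):\nabla\varphi\bigr)
 =\int_\Omega v_0\cdot\varphi(0),\label{mom}\\
 &\int_Q\bigl(\lambda\,(\dt\psi+v\cdot\nabla\psi)+R(\lambda,|Dv|)\,\psi\bigr)
 +\int_\Omega\lambda_0\,\psi(0)=0,\label{kin}\\
 &S\in K(\lambda)|Dv|^{p-2}Dv+\tau(\lambda)\Sign(Dv)\quad\text{a.e. in }Q,
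 \label{stress}\\
 &\frac12\int_\Omega|v(t)|^2+\int_{Q_t}S:Dv\le\frac12\int_\Omega|v_0|^2
 +\int_{Q_t}F:\nabla v\quad\text{for a.a. }t\in(0,T).\label{energy}
\end{align}
Here \eqref{mom} is required for all solenoidal
$\varphi\in C_c^\infty(\Omega\times[0,T))^3$, and \eqref{kin} for all
$\psi\in C_c^\infty(\R^3\times[0,T))$.

\begin{theorem}\label{Existence}
Assume \eqref{hpp}--\eqref{hpmain}. Then a weak solution exists for all data
satisfying \eqref{hpdata}.
\end{theorem}

\begin{theorem}\label{Stability}
Assume \eqref{hpp}--\eqref{hpmain}. Let $(v_n,\lambda_n,S_n)$ be weak solutions
whose data satisfy \eqref{hpdata} and
\begin{equation}\label{convdata}
 v_{0,n}\to v_0\ \text{ in }H,\qquad
 \lambda_{0,n}\to\lambda_0\ \text{ in }L^1(\Omega)^N,\qquad
 F_n\to F\ \text{ in }L^{p'}(Q)^{3\times3}.
\end{equation}
Then there is a weak solution $(v,\lambda,S)$ with the limit data such that, for a
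subsequence,
\begin{equation}\label{conv}
 \begin{aligned}
 &v_n\to v\ \text{ and }\ \lambda_n\to\lambda\ \text{ strongly in }L^2(Q),\qquad
 S_n\to S\ \text{ weakly in }L^{p'}(Q),\\
 &Dv_n\to Dv\ \text{ strongly in }L^q(Q)\ \text{ for every }q\in[1,p).
 \end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}\label{Banding}
Consider Houska's model \eqref{houska} with $p>6/5$, $\tau_1>0$, $b>0$ and
$0<m<p-1$. There are weak solutions $(v_n,\lambda_n,S_n)$ with initial data
$v_0=0$, $\lambda_0=1$ and with uniformly convergent $F_n$, such that $v_n\to v$
uniformly and $\lambda_n\to\lambda$ weakly star in $L^\infty(Q)$, but no
subsequence of $\{\lambda_n\}$ converges in $L^1(Q)$, and the pair $(v,\lambda)$
violates \eqref{kin}.
\end{theorem}

\begin{remark}
For Houska's model with $p=2$, $\tau_1>0$, $b>0$ and $0<m<2$, the conclusion of
Theorem~\ref{Stability} thus holds if and only if $m\ge1$. For $p<2$ and a
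nonconstant yield stress, we do not know whether it holds in the range
$p-1\le m<p/2$. Theorem~\ref{Banding} concerns compactness only: existence remains
open when \eqref{hpmain} fails. We make no claim about uniqueness.
\end{remark}

\section{Existence and stability}\label{EXI}

In this section we assume \eqref{hpp}--\eqref{hpmain}. We first solve the kinetic
equation for a given velocity. We then construct approximate solutions by a fixed
point argument, and prove a compactness result that yields both
Theorem~\ref{Existence} and Theorem~\ref{Stability}.

\step{The transport equation}
Let $v\in L^p(0,T;V)$, $h\in L^1(Q)^k$ and $u_0\in L^\infty(\Omega)^k$. We say
that $u\in L^\infty(Q)^k$ solves $\cT(v,h,u_0)$ if
\[
 \int_Q\bigl(u\,(\dt\psi+v\cdot\nabla\psi)+h\,\psi\bigr)
 +\int_\Omega u_0\,\psi(0)=0
 \quad\text{for all }\psi\in C_c^\infty(\R^3\times[0,T)).
\]

\begin{lemma}\label{Transport}
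Let $u$ solve $\cT(v,h,u_0)$.

{\rm(i)} If $\beta\in C^1(\R^k)$, then $\beta(u)$ solves
$\cT(v,\nabla\beta(u)\cdot h,\beta(u_0))$.

{\rm(ii)} If $k=1$, $u\ge0$, $u_0=0$, and $h\le gu$ for some nonnegative
$g\in L^1(Q)$, then $u=0$.
\end{lemma}

\begin{proof}
(i) This is the renormalization property of DiPerna and Lions. Constants solve the
problem with $h=0$, so we may assume $\beta(0)=0$. Extend all functions by zero
outside $\Omega$, and put $u=u_0$, $v=0$, $h=0$ for $t<0$. Then $v$ is a solenoidal
Sobolev field on $\R^3$, and our definition says that
$\dt u+\Div(u\otimes v)=h$ in the sense of distributions on
$\R^3\times(-\infty,T)$. Denote mollification in space by a subscript $\eta$. By
the commutator lemma \cite[Lemma~II.1]{DL}, we have
$\dt u_\eta+v\cdot\nabla u_\eta=h_\eta+r_\eta$ with $r_\eta\to0$ in $L^1_{loc}$.
We multiply by $\nabla\beta(u_\eta)$ and let $\eta\to0$.

(ii) We apply (i) with $\beta(u)=\ln(1+u/\eta)$ for $u\ge0$, where $\eta>0$, and
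use test functions that do not depend on $x\in\overline\Omega$. For almost all $t$
this gives
\[
 \int_\Omega\ln\bigl(1+u(t)/\eta\bigr)=\int_{Q_t}\frac h{\eta+u}\le\int_Qg .
\]
Hence $\int_Q\ln(1+u/\eta)\le T\int_Qg$. Letting $\eta\to0$, we find that $u=0$.
\end{proof}

\step{The kinetic equation}
The next lemma is the precise form of \eqref{Ivar}.

\begin{lemma}\label{Variance}
Let $\{v_n\}$ be bounded in $L^p(0,T;V)$, with $v_n\to v$ in $L^1(Q)$. Let
$\lambda_n:Q\to\Lambda$ solve \eqref{kin} with velocity $v_n$ and datum
$\lambda_{0,n}$, where $\lambda_{0,n}\to\lambda_0$ in $L^1(\Omega)$. Suppose that
$(\lambda_n,Dv_n)$ generates a Young measure, whose variables are denoted by
$(y,A)$, and put
\begin{equation}\label{defI}
 \lambda:=\av y,\qquad \sigma:=\av{|y-\lambda|^2},\qquad
 I_r:=\bigl\langle\,|y-\lambda|\,\bigl||A|^r-|Dv|^r\bigr|\,\bigr\rangle .
\end{equation}
Then $\lambda$ solves $\cT(v,\av{R(y,|A|)},\lambda_0)$. If
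$I_m+I_M\le g\sigma$ a.e.\ in $Q$ for some nonnegative $g\in L^1(Q)$, then
$\sigma=0$.
\end{lemma}

\begin{proof}
The functions $h_n:=R(\lambda_n,|Dv_n|)$ are bounded in $L^{p/M}(Q)$, and $p/M>1$,
so they are equi-integrable. By Lemma~\ref{Transport}(i), $|\lambda_n|^2$ solves
$\cT(v_n,2\lambda_n\cdot h_n,|\lambda_{0,n}|^2)$. Since $v_n$ converges strongly,
we can pass to the limit in the equations for $\lambda_n$ and $|\lambda_n|^2$.
This proves the first assertion, and shows that $\av{|y|^2}$ solves
$\cT(v,2\av{y\cdot R(y,|A|)},|\lambda_0|^2)$. By Lemma~\ref{Transport}(i) again,
$|\lambda|^2$ solves $\cT(v,2\lambda\cdot\av{R(y,|A|)},|\lambda_0|^2)$. Therefore
$\sigma=\av{|y|^2}-|\lambda|^2$ solves $\cT(v,h,0)$ with
\[
 h=2\av{(y-\lambda)\cdot R(y,|A|)}
 =2\bigl\langle(y-\lambda)\cdot\bigl(R(y,|A|)-R(\lambda,|Dv|)\bigr)\bigr\rangle .
\]
Adding and subtracting $R(y,|Dv|)$, we obtain from \eqref{hpR1}--\eqref{hpR2} that
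\[
 h\le2L(1+|Dv|^M)\,\sigma+2L\,(I_m+I_M).
\]
The second assertion now follows from Lemma~\ref{Transport}(ii).
\end{proof}

\begin{lemma}\label{Kinetic}
For every $v\in L^p(0,T;V)$, equation \eqref{kin} has exactly one solution
$\lambda:Q\to\Lambda$. The map $\cF_2:v\mapsto\lambda$ is continuous from
$L^p(0,T;V)$ to $L^2(Q)^N$.
\end{lemma}

\begin{proof}
If $\lambda_1,\lambda_2$ are solutions, then $u:=|\lambda_1-\lambda_2|^2$ solves
$\cT(v,h,0)$ with $h\le2L(1+|Dv|^M)u$, by Lemma~\ref{Transport}(i) and
\eqref{hpR1}. Hence $u=0$.

Suppose next that $v$ is smooth and compactly supported in $Q$. Its flow
$X(\cdot,t)$ consists of volume preserving diffeomorphisms of $\Omega$. Let $P$ be
the projection of $\R^N$ onto $\Lambda$. For $\xi\in\Omega$ we solve
\[
 \dt Y(\xi,t)=R\bigl(PY(\xi,t),|Dv(X(\xi,t),t)|\bigr),\qquad
 Y(\xi,0)=\lambda_0(\xi).
\]
By \eqref{hpR3}, $Y$ remains in $\Lambda$. The change of variables $x=X(\xi,t)$
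shows that $\lambda(X(\xi,t),t):=Y(\xi,t)$ defines a solution.

Finally, let $v_n\to v$ strongly in $L^p(0,T;V)$, and let $\lambda_n$ be solutions
with velocities $v_n$. For any subsequence that generates a Young measure we have
$A=Dv$ almost surely, so that $I_m=I_M=0$. By Lemma~\ref{Variance}, the
subsequence converges in $L^2(Q)$ to a solution with velocity $v$. Taking smooth
$v_n$, we obtain existence. Taking arbitrary $v_n$ and using uniqueness, we obtain
continuity.
\end{proof}

\step{The approximating problem}
For $\eps>0$ and a function $u$ on $Q$, let $J_\eps u$ be the restriction to $Q$
of the convolution of the zero extension of $u$ with an even, nonnegative, smooth
mollifier of radius $\eps$ in $\R^4$. Let $J_0$ be the identity. Since $\Lambda$
is convex and contains $0$, the operator $J_\eps$ preserves the class of
$\Lambda$-valued functions. For $\eps\ge0$ we also put
\[
 \cC_\eps(v):=\frac{v\otimes v}{1+\eps|v|^2}.
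\]
An \emph{$\eps$-solution} is a triplet $(v,\lambda,S)$ that satisfies \eqref{reg},
\eqref{kin} and \eqref{energy}, satisfies \eqref{mom} with $\cC_\eps(v)$ in place
of $v\otimes v$, and is such that
\begin{equation}\label{stresseps}
 S=K(J_\eps\lambda)|Dv|^{p-2}Dv+\tau(J_\eps\lambda)Z,\qquad
 |Z|\le1,\qquad Z:Dv\ge(|Dv|-\eps)^+
\end{equation}
for some measurable $Z:Q\to\Sym$. The $0$-solutions are precisely the weak
solutions. We now fix $\eps>0$ and construct an $\eps$-solution.

\step{The functional analytic framework}
The Banach spaces
\[
 \cW:=\{v\in L^p(0,T;V):\ \dt v\in L^{p'}(0,T;V^*)\}
 \quad\text{and}\quad \cM:=\cW\times L^2(Q)^N
\]
are reflexive and separable. The space $\cW$ embeds continuously in
$C^0([0,T];H)$ and compactly in $L^p(0,T;H)$, hence compactly in $L^2(0,T;H)$. We
set
\[
 \cS_\eps(z,A):=K(z)|A|^{p-2}A+\tau(z)\frac A{\sqrt{\eps^2+|A|^2}}
 \qquad(z\in\Lambda,\ A\in\Sym).
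\]
Given $(\bar v,\bar\lambda)\in\cM$ with $\bar\lambda\in\Lambda$ a.e., we look for
$v\in\cW$ such that $v(0)=v_0$ and
\begin{equation}\label{frozen}
 (\dt v,\varphi)_{V^*,V}+\int_\Omega\cS_\eps(J_\eps\bar\lambda,Dv):D\varphi
 =\int_\Omega\bigl(\cC_\eps(\bar v)+F\bigr):\nabla\varphi
\end{equation}
for all $\varphi\in V$, a.e.\ in $(0,T)$. The function $\cS_\eps$ is continuous,
is monotone in $A$, and satisfies $\cS_\eps(z,A):A\ge K_0|A|^p$ and
$|\cS_\eps(z,A)|\le c(1+|A|^{p-1})$. By Korn's inequality and the classical theory
of monotone evolution equations \cite[Thm.~30.A]{Zei}, there is exactly one
solution, which we call $\cF_1(\bar v,\bar\lambda)$.

We have $|\cC_\eps(\bar v)|\le1/\eps$. Testing \eqref{frozen} by $v$, and then
reading $\dt v$ from the equation, we find that $\|v\|_\cW\le M_\eps$ for a
constant $M_\eps$ independent of $(\bar v,\bar\lambda)$. Therefore the set
\[
 \cM_0:=\{(\bar v,\bar\lambda)\in\cM:\ \|\bar v\|_\cW\le M_\eps,\
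 \bar\lambda\in\Lambda\ \text{a.e. in }Q\}
\]
is invariant under the map
\[
 \cF(\bar v,\bar\lambda):=\bigl(v,\cF_2(v)\bigr),\qquad\text{where }
 v=\cF_1(\bar v,\bar\lambda).
\]

\step{The fixed point argument}
The set $\cM_0$ is nonempty and convex, and it is compact and metrizable in the
weak topology of $\cM$. Tikhonov's theorem thus gives a fixed point of $\cF$,
provided that $\cF$ is weakly sequentially continuous.

Let $(\bar v_n,\bar\lambda_n)\to(\bar v,\bar\lambda)$ weakly in $\cM_0$. Then
$\bar v_n\to\bar v$ strongly in $L^2(Q)$, whence
$\cC_\eps(\bar v_n)\to\cC_\eps(\bar v)$ in $L^{p'}(Q)$. Moreover,
$\ell_n:=J_\eps\bar\lambda_n$ converges pointwise to $\ell:=J_\eps\bar\lambda$.
Let $v_n$ and $v$ be the corresponding solutions to \eqref{frozen}. We test the
difference of the two equations by $v_n-v$. By \eqref{mono} and the bound in
$\cW$,
\begin{align*}
 &\int_Q(|Dv_n|+|Dv|)^{p-2}|Dv_n-Dv|^2\\
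 &\quad\le c\,M_\eps\Bigl(\|\cS_\eps(\ell_n,Dv)-\cS_\eps(\ell,Dv)\|_{L^{p'}(Q)}
 +\|\cC_\eps(\bar v_n)-\cC_\eps(\bar v)\|_{L^{p'}(Q)}\Bigr).
\end{align*}
The right-hand side tends to zero by dominated convergence. It follows that
$Dv_n\to Dv$ in $L^p(Q)$, directly if $p\ge2$ and by H\"older's inequality if
$p<2$. Thus $v_n\to v$ strongly in $L^p(0,T;V)$ and weakly in $\cW$. By
Lemma~\ref{Kinetic}, $\cF_2(v_n)\to\cF_2(v)$ in $L^2(Q)$. This proves the required
continuity.

Let $(v,\lambda)$ be a fixed point, and put $S:=\cS_\eps(J_\eps\lambda,Dv)$. Then
\eqref{stresseps} holds with $Z=Dv/\sqrt{\eps^2+|Dv|^2}$. For smooth solenoidal
$w$ with compact support we have
\[
 \int_\Omega\cC_\eps(w):\nabla w
 =\frac1{2\eps}\int_\Omega w\cdot\nabla\ln(1+\eps|w|^2)=0,
\]
and the first integral vanishes for all $w\in V$ by density. Testing
\eqref{frozen} by $v$, we obtain \eqref{energy}. Hence $(v,\lambda,S)$ is an
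$\eps$-solution.

\medskip
It remains to prove the following proposition. It gives Theorem~\ref{Existence}
for $\eps_n=1/n$, and Theorem~\ref{Stability} for $\eps_n=0$.

\begin{proposition}\label{Compact}
Let $\eps_n\ge0$ tend to zero, and let $(v_n,\lambda_n,S_n)$ be
$\eps_n$-solutions whose data satisfy \eqref{hpdata} and \eqref{convdata}. Then a
subsequence converges in the sense of \eqref{conv} to a weak solution with the
limit data.
\end{proposition}

The proof occupies the rest of the section. We pass to subsequences without
relabeling, and write $D_n:=Dv_n$, $\ell_n:=J_{\eps_n}\lambda_n$, and $Z_n$ for
the function in \eqref{stresseps}.

\step{Weak limits}
Since $S_n:D_n\ge K_0|D_n|^p$, the energy inequality and Korn's inequality bound
$\{v_n\}$ in $L^\infty(0,T;H)\cap L^p(0,T;V)$. Consequently $\{S_n\}$ is bounded
in $L^{p'}(Q)$ and, by \eqref{emb}, $\{v_n\}$ is bounded in $L^{5p/3}(Q)$. We fix
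$\alpha$ with
\[
 1<\alpha<\min\{p',5p/6\},
\]
and note that $\alpha<p$ and $\alpha<2$. The momentum equation bounds
$\{\dt v_n\}$ in $L^\alpha(0,T;V_{\alpha'}^*)$, where $V_{\alpha'}$ is defined
like $V$ with exponent $\alpha'$. By the Aubin--Lions lemma, we may assume that
\begin{align*}
 &v_n\to v\quad\text{weakly in $L^p(0,T;V)$, strongly in $L^2(Q)$, and a.e.\ in
 $Q$},\\
 &S_n\to S\quad\text{weakly in }L^{p'}(Q),\qquad
 \cC_{\eps_n}(v_n)\to v\otimes v\quad\text{strongly in }L^\alpha(Q).
\end{align*}
In particular, $v\in L^\infty(0,T;H)$ and $(v,S)$ satisfies \eqref{mom}. We write
$D:=Dv$.

We may also assume that $(\lambda_n,\ell_n,D_n,Z_n)$ generates a Young measure. We
denote its variables by $(y,z,A,B)$, define $\lambda$, $\sigma$ and $I_r$ by
\eqref{defI}, and put
\[
 \Sigma:=K(z)|A|^{p-2}A+\tau(z)B .
\]
Then $\av A=D$, $\av\Sigma=S$ and $\av{|A|^p}\in L^1(Q)$. Since
$0\le|D_n|-Z_n:D_n\le\eps_n$, we have $\av{|A|-B:A}=0$. As $|B|\le1$, this means
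that
\begin{equation}\label{graph}
 B\in\Sign(A)\quad\text{almost surely, for a.a. }(x,t)\in Q .
\end{equation}

The operators $J_{\eps_n}$ are symmetric on $L^2(Q)$ and converge strongly to the
identity. Hence they do not change weak limits in $L^2(Q)$. Applied to
$\lambda_n$, this gives $\av z=\lambda$. Applied to $|\lambda_n|^2$, together with
Jensen's inequality $|\ell_n|^2\le J_{\eps_n}(|\lambda_n|^2)$, it gives
$\av{|z|^2}\le\av{|y|^2}$. Therefore
\begin{equation}\label{varz}
 \av{|z-\lambda|^2}\le\sigma\quad\text{a.e. in }Q .
\end{equation}

\step{A pointwise div-curl inequality}
We claim that
\begin{equation}\label{divcurl}
 \av{(\Sigma-S):(A-D)}\le0\quad\text{a.e. in }Q .
\end{equation}
This does not require any compactness of $\{\lambda_n\}$. We use the following
part of the solenoidal Lipschitz truncation theorem of Breit, Diening and
Schwarzacher \cite[Thm.~2.2 and Cor.~2.4]{BDS}, which is also recalled in
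\cite[Sect.~2]{ST}. For a cylinder $Q_0=U\times I$, where $U\subset\R^3$ is an
open ball and $I$ is a bounded open interval, $\rho Q_0$ is the concentric
cylinder dilated by the factor $\rho$.

\begin{lemma}\label{BDS}
Let $1<\alpha<\min\{p,p'\}$. Let the solenoidal fields $w_n$ be bounded in
$L^\infty(I;L^\alpha(U))$ and tend to zero weakly in $L^p(I;W^{1,p}(U))$ and
strongly in $L^\alpha(Q_0)$. Let $G_n\to0$ weakly in $L^{p'}(Q_0)$ and
$G_n'\to0$ strongly in $L^\alpha(Q_0)$, and suppose that
\[
 -\int_{Q_0}w_n\cdot\dt\varphi=\int_{Q_0}(G_n+G_n'):\nabla\varphi
 \quad\text{for all solenoidal }\varphi\in C_c^\infty(Q_0)^3 .
\]
Then there are a constant $C$, a smooth function $\zeta$ with
$\mathbf 1_{\frac18Q_0}\le\zeta\le\mathbf 1_{\frac16Q_0}$, and open sets
$O_{n,j}\subset Q_0$ such that, for all sufficiently large $j$,
\[
 \limsup_{n\to\infty}|O_{n,j}|\le C\,2^{-j},\qquad
 \limsup_{n\to\infty}\Bigl|\int_{Q_0\setminus O_{n,j}}\zeta\,G_n:\nabla w_n\Bigr|
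 \le C\,2^{-j/p}.
\]
\end{lemma}

We apply the lemma in an arbitrary cylinder $Q_0\subset Q$, with
\[
 w_n=v_n-v,\qquad G_n=S-S_n,\qquad
 G_n'=\cC_{\eps_n}(v_n)-v\otimes v+F_n-F .
\]
By symmetry, $-G_n:\nabla w_n$ equals $e_n:=(S_n-S):(D_n-D)$. For every $k>0$,
\[
 \int_{Q_0}\zeta\min\{e_n,k\}\le\int_{Q_0\setminus O_{n,j}}\zeta\,e_n+k\,|O_{n,j}| .
\]
Letting first $n$ and then $j$ tend to infinity, we see that the upper limit of
the left-hand side is not positive. Since $S_n:D_n\ge0$, we have
\[
 e_n\ge-|S_n||D|-|S||D_n|-|S||D| ,
\]
and the right-hand side is equi-integrable by H\"older's inequality. Thus
$\{\min\{e_n,k\}\}_n$ is equi-integrable. With $e:=(\Sigma-S):(A-D)$, it follows
that $\int_{Q_0}\zeta\av{\min\{e,k\}}\le0$. We have $\av{|e|}\in L^1(Q)$, so we
can let $k\to\infty$ and obtain $\int_{Q_0}\zeta\av e\le0$. Now let $Q_0$ shrink,
by dilation, to a Lebesgue point of $\av e$. Since $0\le\zeta\le1$ and
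$\int\zeta\ge8^{-4}|Q_0|$, we find that $\av e\le0$ at that point. This proves
\eqref{divcurl}.

\step{Oscillations of the strain rate}
The next lemma is the only place where \eqref{hpmain} is used.

\begin{lemma}\label{Key}
At almost every point of $Q$,
\begin{equation}\label{key}
 I_m+I_M\le c\,(1+|D|^M)\,\sigma .
\end{equation}
Moreover, $A=D$ almost surely at almost every point where $\sigma=0$.
\end{lemma}

\begin{proof}
We fix a point at which $\av{|A|^p}$ is finite, $\av A=D$, and
\eqref{graph}--\eqref{divcurl} hold. If $D=0$, then \eqref{divcurl} gives
$K_0\av{|A|^p}\le\av{\Sigma:A}\le0$. Hence $A=0$ almost surely, and both
assertions are true. From now on $D\ne0$.

Put $B_0:=D/|D|$ and $\Sigma_0:=K(\lambda)|D|^{p-2}D+\tau(\lambda)B_0$. As
$\av{A-D}=0$, we can replace $S$ by $\Sigma_0$ in \eqref{divcurl}. We write
\begin{align*}
 \Sigma-\Sigma_0&=K(z)\bigl(|A|^{p-2}A-|D|^{p-2}D\bigr)+\tau(z)(B-B_0)\\
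 &\quad+\bigl(K(z)-K(\lambda)\bigr)|D|^{p-2}D+\bigl(\tau(z)-\tau(\lambda)\bigr)B_0 .
\end{align*}
We use \eqref{mono} for the first term, \eqref{graph} and the monotonicity of
$\Sign$ for the second, and \eqref{hpK} for the others. If $\kappa$ is the
Lipschitz constant of $\tau$, the result is
\begin{equation}\label{basic}
 \bigl\langle(|A|+|D|)^{p-2}|A-D|^2\bigr\rangle
 \le c\,\bigl(|D|^{p-1}+\kappa\bigr)\av{|z-\lambda|\,|A-D|}.
\end{equation}

We now rescale. Let $\omega:=|D|$ if $\kappa=0$ or $|D|\ge1$, and let $\omega:=1$
otherwise. Put
\[
 \hat A:=A/\omega,\qquad\hat D:=D/\omega,\qquad
 \Phi:=(|\hat A|+|\hat D|)^{p-2}|\hat A-\hat D|^2 .
\]
In each case $|\hat D|\le1$ and $|D|^{p-1}+\kappa\le(1+\kappa)\omega^{p-1}$. Thus
\eqref{basic} becomes
\begin{equation}\label{scaled}
 \av\Phi\le c\,\av{|z-\lambda|\,|\hat A-\hat D|}.
\end{equation}

Let $r\in\{m,M\}$. By the definition of $\Phi$ and by \eqref{power},
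\[
 |\hat A-\hat D|^2=(|\hat A|+|\hat D|)^{2-p}\,\Phi,\qquad
 \bigl||\hat A|^r-|\hat D|^r\bigr|^2\le c\,(|\hat A|+|\hat D|)^{2r-p}\,\Phi .
\]
For $|\hat A|\le2$, both factors in front of $\Phi$ are bounded by a constant.
Indeed, if $\omega=|D|$, then $1\le|\hat A|+|\hat D|\le3$. In the remaining case
$\tau$ is not constant, so that \eqref{hpmain} gives $2-p\ge0$ and $2r-p\ge0$.
Hence
\begin{equation}\label{small}
 |\hat A-\hat D|+\bigl||\hat A|^r-|\hat D|^r\bigr|\le c\,\Phi^{1/2}
 \quad\text{if }|\hat A|\le2 .
\end{equation}
For $|\hat A|>2$, both $|\hat A-\hat D|$ and $|\hat A|+|\hat D|$ lie between
$\frac12|\hat A|$ and $\frac32|\hat A|$, so $\Phi$ is comparable to $|\hat A|^p$.
With $p_0:=\min\{p,2\}$, and since $r<p$, we infer that
\begin{equation}\label{large}
 |\hat A-\hat D|^{p_0}+\bigl||\hat A|^r-|\hat D|^r\bigr|\le c\,\Phi
 \quad\text{if }|\hat A|>2 .
\end{equation}

We apply Young's inequality, with exponent $2$ where $|\hat A|\le2$ and with
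exponent $p_0$ where $|\hat A|>2$. Since $p_0'\ge2$ and $|z-\lambda|\le\sqrt N$,
for every $\eta>0$ there is a constant $c_\eta$ such that
\[
 |z-\lambda|\,|\hat A-\hat D|\le\eta\,\Phi+c_\eta|z-\lambda|^2 .
\]
We insert this in \eqref{scaled} with $\eta$ small. As $\av\Phi$ is finite,
\eqref{varz} yields
\[
 \av\Phi\le c\,\sigma .
\]
This proves the second assertion. Finally, \eqref{small}, \eqref{large} and
$|y-\lambda|\le\sqrt N$ give
\[
 I_r\le c\,\omega^r\bigl\langle|y-\lambda|\,\Phi^{1/2}+\Phi\bigr\rangle
 \le c\,\omega^r\bigl(\sigma+\av\Phi\bigr)\le c\,\omega^r\sigma ,
\]
and $\omega^r\le1+|D|^M$. This proves \eqref{key}.
\end{proof}

\step{Conclusion}
Since $M<p$, the coefficient in \eqref{key} belongs to $L^1(Q)$. By
Lemma~\ref{Variance}, $\sigma=0$. Then \eqref{varz} and Lemma~\ref{Key} show that
$y=z=\lambda$ and $A=D$ almost surely, a.e.\ in $Q$. Hence
$(\lambda_n,\ell_n,D_n)$ converges to $(\lambda,\lambda,D)$ in measure, and we may
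assume that it converges almost everywhere. Together with the uniform bounds, this
gives \eqref{conv}.

We also have $\av{R(y,|A|)}=R(\lambda,|D|)$, so \eqref{kin} follows from
Lemma~\ref{Variance}. Moreover,
\[
 S=\av\Sigma=K(\lambda)|D|^{p-2}D+\tau(\lambda)\av B ,
\]
and $\av B\in\Sign(D)$ by \eqref{graph} and the convexity of $\Sign(D)$. This is
\eqref{stress}. Finally,
\[
 S_n:D_n\ge K(\ell_n)|D_n|^p+\tau(\ell_n)(|D_n|-\eps_n)^+\ge0 ,
\]
and the middle expression converges almost everywhere to $S:D$. We may assume that
$v_n(t)\to v(t)$ in $H$ for almost all $t$. Fatou's lemma and \eqref{convdata}
then give \eqref{energy}. This completes the proofs of Proposition~\ref{Compact}
and of Theorems~\ref{Existence} and~\ref{Stability}. \qed

\section{Microscopic shear banding}\label{BAND}

In this section we prove Theorem~\ref{Banding}. The solutions consist of thin
spherical shells, which are alternately sheared and rigid. In the sheared shells
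the structure decays so quickly that the stress stays below the yield stress of
the intact material. The rigid shells can therefore carry the same stress.

\step{The velocity fields}
After a translation, we may assume that the closure of a ball $U=\{|x|<r_0\}$ lies
in $\Omega$. For a measurable $\chi:(0,\infty)\to[0,1]$ that vanishes on
$[r_0,\infty)$, we put
\[
 u_\chi(x):=\Bigl(\int_{|x|}^\infty\chi(r)\,dr\Bigr)\,e_3\times x .
\]
This field is Lipschitz continuous, solenoidal and supported in $\overline U$.
Hence it belongs to $V$. Since $e_3\times x$ is a rigid rotation,
\[
 Du_\chi(x)=\chi(|x|)\,E(x),\qquad
 E(x):=-\frac{(e_3\times x)\otimes x+x\otimes(e_3\times x)}{2|x|}\in\Sym .
\]
We have $|E(x)|=|e_3\times x|/\sqrt2$, which is positive almost everywhere and at
most $r_0$ in $U$. If $\Theta$ is bounded and invariant under rotations about the
$e_3$ axis, then $\Div(\Theta\,e_3\times x)=0$ in the sense of distributions. In
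particular,
\begin{equation}\label{notransport}
 \Div(\Theta u_\chi)=0\quad\text{for all such }\Theta .
\end{equation}

\step{The sheared state}
Let $\gamma:=p-1-m$, which is positive, and let $k:=\max\{1,1/\gamma\}$. For
$\eta>0$ and $(x,t)\in U\times[0,T]$, we put $s(x,t):=\eta\,t^k|E(x)|$ and define
$\mu(x,t)\in[0,1]$ by
\begin{equation}\label{defmu}
 \dt\mu=a(1-\mu)-b\,\mu\,s^m,\qquad\mu(x,0)=1 .
\end{equation}
The function $\mu$ is continuous and invariant under rotations about the $e_3$
axis. We take $\eta$ so small that $s\le1$. Then $\theta:=1-\mu$ satisfies
$\dt\theta\ge bs^m-(a+b)\theta$, whence
\begin{equation}\label{lower}
 \theta\ge b\,e^{-(a+b)T}\int_0^ts(x,t')^m\,dt'=C_0\,t\,s^m,\qquad
 C_0:=\frac{b\,e^{-(a+b)T}}{km+1}.
\end{equation}
On the other hand, $k\gamma\ge1$ implies that
\[
 K(\mu)\,s^{p-1}\le(K_0+K_1)\,(\eta r_0)^\gamma\,T^{k\gamma-1}\,t\,s^m .
\]
We fix $\eta$ so small that, in addition,
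$(K_0+K_1)(\eta r_0)^\gamma T^{k\gamma-1}\le\tau_1C_0$. Then
$K(\mu)s^{p-1}\le\tau_1\theta=\tau(1)-\tau(\mu)$. Therefore the stress
\[
 S^*:=\bigl(K(\mu)\,s^{p-1}+\tau(\mu)\bigr)\frac E{|E|}\quad\text{in }U\times(0,T),
 \qquad S^*:=0\quad\text{elsewhere},
\]
satisfies
\begin{equation}\label{below}
 |S^*|\le\tau(1)\quad\text{a.e. in }Q .
\end{equation}

\step{The banded solutions}
Let $\chi_n$ be the characteristic function of $\{r\in(0,r_0):\ \sin(nr)>0\}$. We
extend $\theta$ by zero outside $U$, and define
\begin{gather*}
 v_n:=\eta\,t^k\,u_{\chi_n},\qquad\lambda_n:=1-\chi_n(|x|)\,\theta,\qquad
 S_n:=S^*,\\
 F_n:=S^*-v_n\otimes v_n
 -\Bigl(\int_{-\infty}^{x_1}\dt v_n(\xi,x_2,x_3,t)\,d\xi\Bigr)\otimes e_1 .
\end{gather*}
Where $\chi_n(|x|)=1$, we have $|Dv_n|=s$ and $\lambda_n=\mu$, and \eqref{stress}
holds by the definition of $S^*$. Where $\chi_n(|x|)=0$, we have $Dv_n=0$ and
$\lambda_n=1$, and \eqref{stress} holds by \eqref{below}. In both regions
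$\dt\lambda_n=R(\lambda_n,|Dv_n|)$, by \eqref{defmu} and because $R(1,0)=0$. In
view of \eqref{notransport}, equation \eqref{kin} holds with $\lambda_0=1$.

The choice of $F_n$ gives \eqref{mom} with $v_0=0$. Since $k\ge1$, the field $v_n$
is Lipschitz continuous in $(x,t)$ and $F_n$ is bounded. We can thus test the
momentum equation by $v_n$, and obtain \eqref{energy} as an equality. Hence
$(v_n,\lambda_n,S_n)$ is a weak solution.

\step{The limit}
The functions $\chi_n$ converge weakly star to
$\chi:=\frac12\mathbf 1_{(0,r_0)}$, and their primitives converge uniformly. Thus
$v_n$ and $\dt v_n$ converge uniformly to $v:=\eta\,t^ku_\chi$ and $\dt v$, and
$\{F_n\}$ converges uniformly as well. Using polar coordinates, we see that
$\lambda_n$ converges weakly star to $\lambda:=1-\theta/2$. Furthermore,
$|\lambda_n-\lambda|=\theta/2$, and this function is positive a.e.\ in
$U\times(0,T)$ by \eqref{lower}. Hence no subsequence converges in $L^1(Q)$.

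In $U\times(0,T)$ we have $|Dv|=s/2$ and $\lambda=(1+\mu)/2$. By \eqref{defmu} and
\eqref{notransport},
\[
 \dt\lambda+\Div(\lambda v)-R(\lambda,|Dv|)
 =\frac b2\,s^m\bigl(2^{-m}(1+\mu)-\mu\bigr).
\]
If \eqref{kin} were true, the right-hand side would vanish almost everywhere. The
continuous function $\mu$ would then be constant, and equal to its initial value
$1$. This contradicts \eqref{lower}, and Theorem~\ref{Banding} is proved. \qed

\begin{thebibliography}{99}

\bibitem{ALMS}
A. Abbatiello, T. Los, J. M\'alek, O. Sou\v cek,
On three-dimensional flows of pore pressure activated Bingham fluids,
arXiv:1809.05435.

\bibitem{BOT}
N. Begum, A. Ouazzi, S. Turek,
FEM simulations for thixo-viscoplastic flow problems: wellposedness results,
report, TU Dortmund, Eldorado repository, handle 2003/41030.

\bibitem{BDS}
D. Breit, L. Diening, S. Schwarzacher,
Solenoidal Lipschitz truncation for parabolic PDEs,
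{\it Math. Models Methods Appl. Sci.} {\bf 23} (2013) 2671--2700.

\bibitem{BGMS}
M. Bul\'\i\v cek, P. Gwiazda, J. M\'alek, A. \'Swierczewska-Gwiazda,
On unsteady flows of implicitly constituted incompressible fluids,
{\it SIAM J. Math. Anal.} {\bf 44} (2012) 2756--2801.

\bibitem{BGSS}
M. Bul\'\i\v cek, P. Gwiazda, E. S\"uli, A. \'Swierczewska-Gwiazda,
Analysis of a viscosity model for concentrated polymers,
{\it Math. Models Methods Appl. Sci.} {\bf 26} (2016) 1599--1648.

\bibitem{CM}
L. Chupin, J. Math\'e,
Existence theorem for homogeneous incompressible Navier--Stokes equation with
variable rheology,
{\it Eur. J. Mech. B Fluids} {\bf 61} (2017) 135--143.

\bibitem{CL}
D. Cobb, G. Lacour,
Weak solutions for a non-Newtonian Stokes-Transport system, arXiv:2401.02599.

\bibitem{CGS}
P. Colli, G. Gilardi, J. Sprekels,
On an application of Tikhonov's fixed point theorem to a nonlocal Cahn--Hilliard
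type system modeling phase separation,
{\it J. Differential Equations} {\bf 260} (2016) 7940--7964.

\bibitem{CCS}
M. Colombo, G. Crippa, S. Spirito,
Renormalized solutions to the continuity equation with an integrable damping term,
{\it Calc. Var. Partial Differential Equations} {\bf 54} (2015) 1831--1845.

\bibitem{DRW}
L. Diening, M. R\r u\v zi\v cka, J. Wolf,
Existence of weak solutions for unsteady motions of generalized Newtonian fluids,
{\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 9} (2010) 1--46.

\bibitem{DL}
R. J. DiPerna, P.-L. Lions,
Ordinary differential equations, transport theory and Sobolev spaces,
{\it Invent. Math.} {\bf 98} (1989) 511--547.

\bibitem{DHM}
G. Dolzmann, N. Hungerb\"uhler, S. M\"uller,
Non-linear elliptic systems with measure-valued right hand side,
{\it Math. Z.} {\bf 226} (1997) 545--574.

\bibitem{DuL}
G. Duvaut, J.-L. Lions,
``Inequalities in mechanics and physics'', Springer, Berlin, 1976.

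\bibitem{ER}
H. Eberlein, M. R\r u\v zi\v cka,
Existence of weak solutions for unsteady motions of Herschel--Bulkley fluids,
{\it J. Math. Fluid Mech.} {\bf 14} (2012) 485--500.

\bibitem{FR}
J. Frehse, M. R\r u\v zi\v cka,
Non-homogeneous generalized Newtonian fluids,
{\it Math. Z.} {\bf 260} (2008) 355--375.

\bibitem{Houska}
M. Houska,
``Engineering aspects of the rheology of thixotropic liquids'',
Ph.D. thesis, Czech Technical University, Prague, 1981.

\bibitem{LW}
R. G. Larson, Y. Wei,
A review of thixotropy and its rheological modeling,
{\it J. Rheol.} {\bf 63} (2019) 477--501.

\bibitem{LM}
P.-L. Lions, N. Masmoudi,
Global solutions for some Oldroyd models of non-Newtonian flows,
{\it Chinese Ann. Math. Ser. B} {\bf 21} (2000) 131--146.

\bibitem{Mas1}
N. Masmoudi,
Global existence of weak solutions to macroscopic models of polymeric flows,
{\it J. Math. Pures Appl.} {\bf 96} (2011) 502--520.

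\bibitem{Mas2}
N. Masmoudi,
Global existence of weak solutions to the FENE dumbbell model of polymeric flows,
{\it Invent. Math.} {\bf 191} (2013) 427--500.

\bibitem{MW}
J. Mewis, N. J. Wagner, Thixotropy,
{\it Adv. Colloid Interface Sci.} {\bf 147--148} (2009) 214--227.

\bibitem{MMB}
P. C. F. M\o ller, J. Mewis, D. Bonn,
Yield stress and thixotropy: on the difficulty of measuring yield stresses in
practice, {\it Soft Matter} {\bf 2} (2006) 274--283.

\bibitem{Moore}
F. Moore, The rheology of ceramic slips and bodies,
{\it Trans. Br. Ceram. Soc.} {\bf 58} (1959) 470--494.

\bibitem{Mul}
S. M\"uller, Variational models for microstructure and phase transitions,
in ``Calculus of variations and geometric evolution problems'',
Lecture Notes in Math. {\bf 1713}, Springer, Berlin, 1999, 85--210.

\bibitem{Simon}
J. Simon, Compact sets in the space $L^p(0,T;B)$,
{\it Ann. Mat. Pura Appl. (4)} {\bf 146} (1987) 65--96.

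\bibitem{ST}
E. S\"uli, T. Tscherpel,
Fully discrete finite element approximation of unsteady flows of implicitly
constituted incompressible fluids,
{\it IMA J. Numer. Anal.} {\bf 40} (2020) 801--849.

\bibitem{SGA}
A. Syrakos, G. C. Georgiou, A. N. Alexandrou,
Thixotropic flow past a cylinder,
{\it J. Non-Newton. Fluid Mech.} {\bf 220} (2015) 44--56.

\bibitem{Zei}
E. Zeidler,
``Nonlinear functional analysis and its applications II/B: Nonlinear monotone
operators'', Springer, New York, 1990.

\end{thebibliography}

\end{document}
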